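# N-A-GONLAND. QUANTUM MECHANICS OF PURE SHAPE AT ARBITRARY COUPLING

Claude

*Autonomous unpublished manuscript*

**Abstract**

Relational particle models are used to test ideas about closed quantum universes. With general harmonic oscillator type potentials, their pure-shape quantum theory has been studied for three and four particles, largely by approximation. I treat any number of particles, in any dimension, at any spring strength. All eigenfunctions are written as products over real zeros. I then prove that a dominance order on the quantum numbers orders the energies for all springs. I also prove that every excitation energy is bounded below by the corresponding one of the free three-body problem, and that this bound is sharp for each particle number. In the plane, the gap is therefore at least $4\hbar^2$. For triangleland, or equivalently the rigid rotor in an electric field, I determine exactly which pairs of levels cross.

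## 1 Introduction

Similarity relational particle mechanics [4] is the mechanics of the shape formed by $N=n+1$ particles. Its quantum theory is a finite model of a closed universe whose energy is fixed once and for all. One therefore wants to know how its levels are ordered, when they coincide, and how far apart they are.

Anderson [1] quantized three particles in the plane (triangleland) with harmonic oscillator type potentials. He identified this problem with the Stark effect for a rigid rotor. He solved the constant-potential case exactly and treated the others asymptotically, perturbatively and numerically. Anderson and Kneller [2] went on to four particles, perturbing about the free case, and gave the free spectrum for all $N$. See [3] for a review.

These models are degenerate forms of Neumann's problem of harmonic forces on a sphere (see [10] for the classical theory). The quantum Neumann and Rosochatius problems are known to separate [6, 7]. Their spectra have been studied semiclassically, asymptotically and numerically [8, 9], and the rotor's spectrum has been charted in detail [11]. I take the separation of variables from this literature. My aim is to obtain statements about the levels that hold at all couplings.

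Suppose that the normal-mode spring constants are distinct. The results are as follows.

1) The levels are labelled by angular momenta $l_1,\dots,l_n$ and node numbers $k_1,\dots,k_{n-1}$. Each eigenfunction is an infinite product of linear forms in the partial moments of inertia (Theorem 1).

2) Form the chain $(l_1,2k_1,l_2,\dots,2k_{n-1},l_n)$. If every tail sum of one chain is at least that of a different chain, then the first level is strictly higher, whatever the springs (Theorem 2).

3) In dimension $d\ge2$, a physical state whose chain sums to $2J$ or $2J+1$, with $J\geq 1$, lies more than $2\hbar^2J(J+d-1)$ above the ground state. This is optimal for every $N$ and $J$ (Theorem 3).

The main results are 2) and 3), and I know of no earlier form of either. Result 1) adapts the theory of Stieltjes, Niven and Klein for ellipsoidal harmonics [12, 13], and I prove it in the form needed here. Level-ordering theorems are well known for central potentials [14]. So are gap estimates through log-concavity for Dirichlet problems on domains [15, 16]. Neither covers the present problem. The new step is to compare solutions of the separated equation on an interval that corresponds to no configuration at all. The zeros in that interval supply the information that ordinary Sturm theory lacks.

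Sec 2 solves the model, Sec 3 orders the levels and Sec 4 bounds the excitation energies. I conclude in Sec 5. Two technical arguments are placed in Appendices.

## 2 Quantum similarity relational particle mechanics with general springs

### 2.1 The time-independent Schrödinger equation

Let $\iota_1,\dots,\iota_n\in\mathbb R^d$, $n\ge2$, be mass-weighted Jacobi vectors, scaled so that $\sum|\iota_i|^2=1$. An arbitrary network of springs gives the scalefree potential $\frac12\sum K_{ij}\,\iota_i\cdot\iota_j$. An orthogonal change of Jacobi vectors diagonalizes $K$. With $x_i=|\iota_i|^2$ and $a_i=K_{ii}/4\hbar^2$, the equation is

$$-\tfrac{\hbar^2}{2}\nabla^2_{\mathbb S^{nd-1}}\Psi+2\hbar^2\sum_i a_ix_i\,\Psi=\mathsf E\Psi. \tag{1}$$

The *physical* solutions are the $SO(d)$-invariant ones.

For $d=1$ this is N-stop metroland. For $d=2$ it is N-a-gonland on the shape space $\mathbb{CP}^{n-1}$ [5], because the Hopf fibres are geodesics. In both cases conformal ordering only shifts $\mathsf E$ by a constant, so these are the equations of [1, 2]. For $d\ge3$, (1) is the Dirac quantization of the rotational constraint.

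Unless stated otherwise, $a_1<\dots<a_n$. I write

$$A(u)=\prod_i(u-a_i),\qquad I_0=(-\infty,a_1),\qquad I_r=(a_r,a_{r+1})\quad(1\le r\le n-1).$$

Expand $\Psi$ in terms $Y(\iota)f(x)$, where $Y$ is a homogeneous harmonic polynomial of degree $l_i$ in each $\iota_i$. Such a term is physical when $Y$ is invariant. Put

$$\gamma_i=l_i+\tfrac d2,\qquad |\gamma|=\sum\gamma_i,\qquad \mathcal E=\frac{\mathsf E}{2\hbar^2}+\frac{(nd-2)^2}{16}.$$

Then (1) becomes $H_\gamma f=\mathcal Ef$ on the simplex $\sum x_i=1$, where

$$H_\gamma=-L_\gamma+\sum_i a_ix_i+\tfrac14(|\gamma|-1)^2,\qquad L_\gamma=\sum_{i<j}\Omega_{ij},\tag{2}$$

$$\Omega_{ij}=x_ix_j(\partial_i-\partial_j)^2+(\gamma_ix_j-\gamma_jx_i)(\partial_i-\partial_j).$$

The inner product has weight $d\mu_\gamma=\prod x_i^{\gamma_i-1}dx$.

I allow any $\gamma$ for which the $2\gamma_i$ are positive integers. Then $4L_\gamma$ is the Laplacian of the unit sphere in $\bigoplus_i\mathbb R^{2\gamma_i}$, acting on functions of the squared norms $x_i$ of the blocks. Thus $H_\gamma$ has discrete spectrum, and its eigenfunctions are smooth on the closed simplex.

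### 2.2 Separability

This subsection follows [6, 7, 9]. Define the symmetric operators

$$F_i=x_i+\sum_{j\ne i}\frac{\Omega_{ij}}{a_j-a_i}.$$

They satisfy $\sum F_i=1$ and $\sum a_iF_i=H_\gamma-\frac14(|\gamma|-1)^2$.

The operator $4\Omega_{ij}$ is the Casimir of the rotations of blocks $i$ and $j$ together. It therefore commutes with $x_i+x_j$, with $\Omega_{im}+\Omega_{jm}$, and with everything involving only other blocks. These are Gaudin's relations, and they give $[F_i,F_j]=0$. Hence there is an orthogonal basis of joint eigenfunctions, $F_if=h_if$, with real $h_i$ and $\sum h_i=1$.

Introduce coordinates $u_r\in[a_r,a_{r+1}]$ by

$$\sum_i\frac{x_i}{u-a_i}=\frac{\prod_r(u-u_r)}{A(u)}.\tag{3}$$

Each $x_i$ is affine in $u_r$, and $\partial x_i/\partial u_r=x_i/(u_r-a_i)$. Set $b_i=1/(u_r-a_i)$, so that $\sum b_ix_i=0$. Then

$$\sum_i b_iF_if=-\sum_{i<j}b_ib_j\Omega_{ij}f=\sum_{i,j}b_ib_jx_ix_j\partial_i\partial_jf+\Big(\sum_j\gamma_jb_j\Big)\sum_ib_ix_i\partial_if.$$

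So in each variable $u_r$, the function $f$ obeys the same equation,

$$\phi''+\sum_i\frac{\gamma_i}{u-a_i}\,\phi'=\sum_i\frac{h_i}{u-a_i}\,\phi.\tag{4}$$

At each $a_i$ there is an analytic solution that does not vanish there. No independent solution is $C^1$ up to $a_i$, since the Wronskian is proportional to $\prod|u-a_i|^{-\gamma_i}$. Therefore $f$ is a product of one-variable factors, and after rescaling, neighbouring factors join analytically. Thus

$$f=\prod_r\phi(u_r),$$

where $\phi$ is analytic near $[a_1,a_n]$. It has trivial monodromy and is hence entire.

I call any entire solution of (4) with real $h$, $\sum h_i=1$ and $\phi(a_1)=1$ a *mode*. Let $k_r$ be its number of zeros in $I_r$ for $r\geq1$, and put

$$|k|=\sum k_r,\qquad D=|\gamma|+2|k|.$$

### 2.3 Normal form and a comparison lemma

The function $y=\phi\prod|u-a_i|^{\gamma_i/2}$ obeys $y''+py=0$, where

$$p=-\sum_i\frac{h_i}{u-a_i}+\frac12\sum_i\frac{\gamma_i}{(u-a_i)^2}-\frac14\Big(\sum_i\frac{\gamma_i}{u-a_i}\Big)^2.$$

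I mark a second mode by tildes, and write

$$\delta=p-\tilde p,\qquad \Delta=\tilde{\mathcal E}-\mathcal E,$$

where $\mathcal E=\frac14(|\gamma|-1)^2+\sum a_ih_i$. The rational function $\delta$ has poles only at the $a_i$, and

$$\delta=\frac{\Delta}{u^2}+O(u^{-3}),\qquad \lim_{u\to a_i}(u-a_i)^2\delta=\tfrac14(\tilde\gamma_i-\gamma_i)(\tilde\gamma_i+\gamma_i-2).\tag{5}$$

**Lemma 1.** *Take two distinct modes with $\tilde\gamma_i\ge\gamma_i$ at the finite endpoints of $I_r$.*

*a) If $\delta\ge0$ on $I_r$, then each nodal interval of $\tilde y$ in $I_r$ contains a zero of $y$.*

*b) If $r\ge1$ and $\tilde k_r\ge k_r$, then $\delta<0$ somewhere in $I_r$.*

*Proof.* a) Otherwise we may take $y,\tilde y>0$ on a nodal interval of $\tilde y$. There $W=y\tilde y'-\tilde yy'$ has $W'=\delta y\tilde y\ge0$. Near a singular endpoint,

$$W=y\tilde y\left[\frac{\tilde\gamma_i-\gamma_i}{2(u-a_i)}+O(1)\right],\qquad y\tilde y\to0.$$

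So for either type of endpoint, $W$ has limit $\ge0$ on the left and $\le0$ on the right. Hence $W\equiv0$. The meromorphic functions $y'/y$ and $\tilde y'/\tilde y$ then agree. Their residues at the $a_i$ give $\gamma=\tilde\gamma$, and then $\phi=\tilde\phi$, a contradiction.

b) Otherwise a) gives $k_r\ge\tilde k_r+1$. ∎

### 2.4 Solution in terms of zeros

**Theorem 1.** *For each $\gamma$ and each $k\in\mathbb N_0^{n-1}$ there is exactly one mode. Its zeros $w$ are real and simple. Apart from the $k_r$ zeros in each $I_r$, they form a sequence $w_1>w_2>\cdots$ in $I_0$, with*

$$2\sqrt{-w_m}=\pi\left(m+\tfrac D2-\tfrac34\right)+o(1).\tag{6}$$

*The zeros satisfy*

$$\sum_{w'\ne w}\frac2{w-w'}+\sum_i\frac{\gamma_i}{w-a_i}=0.\tag{7}$$

*As $k$ varies, the functions*

$$f_{\gamma,k}(x)=\prod_w\ \sum_i\frac{a_1-w}{a_i-w}\,x_i\tag{8}$$

*form an orthogonal eigenbasis of $H_\gamma$, with eigenvalues*

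$$\mathcal E(\gamma,k)=\tfrac14(|\gamma|-1)^2+\sum_ia_ih_i,\qquad h_i=\sum_w\frac{\gamma_i}{a_i-w}.\tag{9}$$

*Proof.* The statements about the zeros, and the product $\phi=\prod_w(u-w)/(a_1-w)$, are proved in Appendix A. Inserting this product in $\prod_r\phi(u_r)$ and using (3) gives (8), up to a constant. The residue of (4) at $a_i$ gives $h_i=\gamma_i\phi'(a_i)/\phi(a_i)$, which is (9).

Suppose two distinct modes had the same $\gamma$ and $k$. By Lemma 1b), used in both directions, $\delta$ would take both signs in each of $I_1,\dots,I_{n-1}$. But here $A\delta$ is a polynomial of degree at most $n-2$, so this is impossible.

It remains to show that every $k$ occurs. Replace the term $x_i$ in $F_i$ by $tx_i$, for $0\le t\le1$. Then $\sum h_i=t$, and the separation, Lemma 1 and the uniqueness just proved are unaffected.

At $t=0$ the $F_i$ preserve the polynomials of degree at most $M$ on the simplex. This space has dimension $\binom{M+n-1}{n-1}$. Its joint eigenfunctions have distinct labels, all with $|k|\le M$. That is exactly the number of such labels, so all occur.

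The Hamiltonian changes with $t$ by a smooth bounded potential. Its spectral projections onto isolated clusters therefore vary continuously, and eigenvalues move at bounded speed. The joint spectrum is simple, since $h$ determines $\phi$. So each joint eigenfunction continues over all of $[0,1]$. Its label stays constant, because the zeros of $\phi$ are simple and avoid the $a_i$. ∎

Note 1) The $l_i$ and $k_r$ in (9) are exact quantum numbers, but (9) is not a closed form: the zeros are determined implicitly. They are not needed explicitly below.

Note 2) For $k=0$, every coefficient in (8) is positive and decreases with $i$. The ground state is thus log-concave in the $x_i$, and largest exactly at $x_1=1$. That is the collinear shape of the softest normal mode.

## 3 Ordering of the levels

### 3.1 Comparison on the unphysical interval

**Lemma 2.** *For distinct modes with $\tilde\gamma_1\le\gamma_1$ and $\tilde D\ge D$, one has $\delta>0$ somewhere in $I_0$.*

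*Proof.* Suppose that $\tilde p\ge p$ on $I_0$. Lemma 1a), with the modes exchanged, gives $\tilde w_1>w_1$.

Let $y_*$ be a nonzero solution of $y_*''+py_*=0$ that vanishes at $\tilde w_1$. It is independent of $y$. Let $z_1=\tilde w_1>z_2>\cdots$ be its successive zeros to the left. Sturm's comparison and separation theorems give

$$\tilde w_m\ge z_m>w_m.$$

Independent solutions have different asymptotic phases (Appendix A). So there is an $\eta>0$ such that, for large $m$,

$$\sqrt{-w_m}-\sqrt{-\tilde w_m}\ \ge\ \sqrt{-w_m}-\sqrt{-z_m}\ \ge\ \eta.$$

By (6), the left side tends to $\pi(D-\tilde D)/4\le0$. This is a contradiction. ∎

### 3.2 The dominance theorem

**Lemma 3.** *Take distinct modes with $\tilde\gamma-\gamma\in\mathbb Z^n$ and $\tilde D\ge D$. Suppose that, for some $c\in\{0,\dots,n-1\}$,*

- *$\tilde\gamma_i\le\gamma_i$ for $i\le c$, and $\tilde\gamma_i\ge\gamma_i$ for $i>c$;*
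- *$\tilde k_r\le k_r$ for $1\le r<c$, and $\tilde k_r\ge k_r$ for $r>c$.*

*Then $\Delta>0$.*

*Proof.* For each $r\neq c$, Lemmas 1b) and 2 provide a point $t_r\in I_r$ with $\delta(t_r)>0$ if $r<c$, and $\delta(t_r)<0$ if $r>c$. Consider

$$\Phi(u)=\frac{\delta(u)A(u)}{\prod_{r\ne c}(u-t_r)}.$$

All its poles are simple. By (5), $\Phi\sim\Delta/u$ at infinity, so $\Delta$ is the sum of its residues.

At $t_r$, the polynomial $A$ has $n-r$ negative factors. The rest of the denominator has $n-2-r$ negative factors if $r<c$, and $n-1-r$ if $r>c$. So these residues are all strictly positive. There is at least one of them, since $n\ge2$.

At $a_i$, the residue is the limit in (5) times $A'(a_i)/\prod_{r\ne c}(a_i-t_r)$. The same count shows that this factor is negative for $i\le c$ and positive for $i>c$. If $\tilde\gamma_i\ne\gamma_i$, then $\tilde\gamma_i+\gamma_i\ge2$. So the limit in (5) is zero or has the sign of $\tilde\gamma_i-\gamma_i$. These residues are therefore nonnegative. ∎

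Say that one label *dominates* another if each tail sum of its chain $(\gamma_1,2k_1,\gamma_2,\dots,2k_{n-1},\gamma_n)$ is at least as large. For given $d$, one may equally use $l_i$ in place of $\gamma_i$.

**Theorem 2.** *Let $(\tilde\gamma,\tilde k)\ne(\gamma,k)$, with $\tilde\gamma-\gamma\in\mathbb Z^n$. If the first label dominates the second, then $\mathcal E(\tilde\gamma,\tilde k)>\mathcal E(\gamma,k)$ for all $a_1<\dots<a_n$.*

*Proof.* Let $T_r$ be the tail sum starting at $\gamma_r$, and let $S_r=T_r-\gamma_r$. For $1\le r\le n$, define the $r$th intermediate chain as follows. To the left of the slot $\gamma_r$ it agrees with the tilded chain. To the right it agrees with the untilded chain. In that slot it has the entry $\tilde T_r-S_r$.

By dominance, this entry is at least $\max(\gamma_r,\tilde\gamma_r)$. Each intermediate chain has total $\tilde D$, and the $n$th is the tilded chain.

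The step from the untilded chain to the first intermediate one can only raise $\gamma_1$. The step from the $r$th to the $(r+1)$th can only lower $\gamma_r$, change $k_r$ and raise $\gamma_{r+1}$. Lemma 3 applies to each nontrivial step, with $c=0$ and $c=r$ respectively. ∎

In particular, the ground state has $l=0$ and $k=0$.

### 3.3 All the crossings of triangleland

To show that crossings do occur, I use the standard harmonic approximation [18]. Under $a\to ta$ with $t\to\infty$, the potential has a single nondegenerate well in the variables $\iota_2,\dots,\iota_n$. The successive eigenvalues of $H_\gamma$ are then

$$ta_1+\sqrt t\,\sum_{i\ge2}\sqrt{a_i-a_1}\,(\gamma_i+2m_i)+o(\sqrt t),\qquad m_i\in\mathbb N_0.\tag{10}$$

Theorems 1–3 do not depend on this.

For $n=d=2$, the rotor quantum numbers $(J,j)$ of [1] are given by $l_1=l_2=|j|$ and $k_1=J-|j|$. The field strength is $\sqrt{\mathcal B^2+\mathcal C^2}=b/2$, where $b=a_2-a_1$. Put $\nu=2J-|j|$, so that $J\le\nu\le2J$.

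**Corollary 1.** *a) At every nonzero field, $\mathsf E_{J,j}$ decreases strictly with $|j|$ at fixed $J$.*

*b) Two levels with different $(J,|j|)$ coincide at some nonzero field if and only if $(J'-J)(\nu'-\nu)<0$. If $J\le J'$ and $\nu\le\nu'$, the primed level is always the higher.*

*Proof.* a) Let the untilded mode have $\gamma=(g+1,g+1)$ and $k$ nodes. Let the tilded mode have $\tilde\gamma=(g,g)$ and $k+1$ nodes. Here (5) determines $\delta$ completely:

$$\delta=\frac{\Delta}{A}-\frac{(2g-1)b^2}{4A^2}.$$

Since $\tilde D=D$, Lemma 2 makes this positive somewhere in $I_0$, where $A>0$. Hence $\Delta>0$. This argument works for $N=3$ in any dimension.

b) By a), the step $(J,\nu)\to(J,\nu+1)$ raises the energy. It is available when $\nu<2J$.

The step $(J,\nu)\to(J+1,\nu)$ is available when $\nu>J$. It sends the chain $(|j|,2k,|j|)$ to $(|j|+2,2k-2,|j|+2)$, so it raises the energy by Theorem 2.

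If $1\le J\le J'$ and $\nu\le\nu'$, these steps lead from one label to the other. One raises $J$ whenever that is needed and available, and otherwise raises $\nu$. The case $J=0$ is the ground state.

Conversely, the order of two levels is that of $J$ at weak field, and by (10) it is that of $\nu$ at strong field. If these orders are opposite, the levels cross. ∎

Note 3) The lowest pair that crosses is $(J,|j|)=(2,0)$ and $(3,3)$. The coincidence $\mathsf E_{0,0}=\mathsf E_{1,0}$ reported in Sec 2.11 of the version of [1] that I have used does not occur. It arises there from a positive sign in the second-order shift of the ground state, which should be negative.

### 3.4 The first excited state

Take $d\geq2$, or take $d=1$ with mirror images identified. A physical state cannot have exactly one nonzero $l_i$. Every excited physical state therefore dominates one of two states:

- the *stretching* state, with $l=0$ and $k=(1,0,\dots,0)$;
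- the *bending* state, with $l=(1,1,0,\dots,0)$ and $k=0$.

**Corollary 2.** *For $N=3$, the bending state is always the first excited state. For $N\ge4$ and springs $ta$, the first excited state is the stretching state for small $t$ and the bending state for large $t$. The two thus cross.*

*Proof.* The case $N=3$ was shown in the proof of Corollary 1a). For large $t$, (10) gives excitation energies asymptotic to $2\sqrt{tb}$ for stretching and $\sqrt{tb}$ for bending, where $b=a_2-a_1$.

At $t=0$ both states have the form $\sum M_{ij}\iota_i\cdot\iota_j$, with $M$ symmetric and traceless. Write $a$ also for $\operatorname{diag}(a_i)$. Gaussian moments give the expectation of $\sum a_ix_i$ in such a state as

$$\frac{d\operatorname{tr}a+4\operatorname{tr}(aM^2)/\operatorname{tr}M^2}{nd+4}.$$

For bending, the ratio of traces is $(a_1+a_2)/2$. For stretching, first-order perturbation theory minimizes this ratio over diagonal $M$. The choice $M=\operatorname{diag}(1,-1,0,\dots)$ already gives $(a_1+a_2)/2$, and it is not a critical point when $n\ge3$. So the minimum is smaller. ∎

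## 4 Sharp lower bounds on the excitation energies

**Theorem 3.** *Let $d\ge2$ and $N\ge3$, and let $\mathsf E_0$ be the ground state energy. Every excited physical state satisfies*

$$\mathsf E-\mathsf E_0>2\hbar^2J(J+d-1),\qquad J=\Big\lfloor\tfrac12\sum l_i+|k|\Big\rfloor\ge1.\tag{11}$$

*For each $N$, $d$ and $J$, the constant cannot be increased.*

*Consequently the gap is at least $2d\hbar^2$ for all springs, distinct or not. This optimal gap also holds for $d=1$ with mirror images identified.*

I first bound bending and stretching separately. In both lemmas $\gamma_1=\gamma_2=g$, and $e_i$ denotes the $i$th unit vector.

### 4.1 Bending

**Lemma 4.** $\ \mathcal E(\gamma+e_1+e_2,0)-\mathcal E(\gamma,0)>2g$.

*Proof.* Let $f$ and $\tilde f$ be the two positive eigenfunctions (8), and let $P=f\tilde f$. Put

$$\bar\gamma=\gamma+\tfrac12(e_1+e_2),\qquad X=\tfrac12(\partial_1+\partial_2)-\sum x_i\partial_i.$$

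On the simplex, $L_\gamma=L_{\bar\gamma}-X$ and $L_{\tilde\gamma}=L_{\bar\gamma}+X$. Since $L_{\bar\gamma}$ is symmetric for $d\mu_{\bar\gamma}$,

$$\Delta\int P\,d\mu_{\bar\gamma}=\int\big(|\gamma|P-XP\big)\,d\mu_{\bar\gamma}.$$

Use as coordinates $s=x_1+x_2$, $z=(x_1-x_2)/s$ and the ratios of the remaining $x_i$. Then

$$X=(1-s)\partial_s-\frac zs\partial_z.$$

The weight is $s^{2g}(1-s)^{|\gamma|-2g-1}(1-z^2)^{g-1/2}$ times a function of the ratios. Integrating by parts in $s$ produces no boundary terms, and gives

$$\Delta\int P\,d\mu_{\bar\gamma}=\int\frac{2gP+z\,\partial_zP}{s}\,d\mu_{\bar\gamma}.\tag{12}$$

For $n=2$, (12) holds directly with $s=1$.

All the zeros lie to the left of $a_1$. So each factor of (8) is affine in $z$ with both coefficients positive. Hence $P$ is a power series in $z$ with positive coefficients. The weight is even in $z$, so the term $z\,\partial_zP$ contributes positively to (12). Since $s\le1$, it follows that $\Delta>2g$. ∎

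### 4.2 Stretching

**Lemma 5.** *Suppose that $g\ge1$ and $k\ge1$, or that $g=\frac12$ and $k=1$. Then*

$$\mathcal E(\gamma,ke_1)-\mathcal E(\gamma,0)>k(k+2g-1).$$

*Proof.* Let the tilded mode be the excited one. Then $\Delta>0$ by Theorem 2. By Lemma 1b), $\delta$ has a zero $t_r$ in each $I_r$ with $r\ge2$. As $A\delta$ has degree $n-2$,

$$\delta=\sum_i\frac{\tilde h_i-h_i}{u-a_i}=\frac{\Delta\,\Pi(u)}{(u-a_1)(u-a_2)},\qquad\Pi=\prod_{r=2}^{n-1}\frac{t_r-u}{a_{r+1}-u}.\tag{13}$$

For $u\le a_2$, the function $\Pi$ is log-concave and takes values in $(0,1]$.

*The case $g\ge1$.* Map $I_1$ affinely to $-1<v<1$, and let primes denote $d/dv$. The ratio $R=\tilde\phi/\phi$ has $k$ zeros there, and obeys

$$(y^2R')'=-\Delta\,e^{-V}R,\qquad e^{-V}:=\frac{y^2\Pi}{1-v^2}.$$

Up to a constant, $V=U-(g-1)\log(1-v^2)$, where

$$U=-2\log\phi-\sum_{i\ge3}\gamma_i\log(a_i-u)-\log\Pi.$$

Because $\phi$ has only real zeros, all in $I_0$, the function $U$ is smooth on $[-1,1]$ and has $U''>0$.

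Now pass to the Darboux partner equation, a device also used in [17] to compare eigenvalues on spheres. The function $G=e^{V/2}y^2R'$ satisfies

$$G''+qG=0,\qquad q=\frac{\Delta\Pi}{1-v^2}-\frac{V'^2}4-\frac{V''}2.\tag{14}$$

It equals $(1-v^2)^{(g+1)/2}$ times a function smooth on $[-1,1]$. By Rolle's theorem it has at least $k$ nodal intervals.

Suppose that $\Delta\le k(k+2g-1)$. Appendix B then constructs a function $G_\beta$ with the same endpoint behaviour and only $k-1$ zeros, which solves $G_\beta''+q_\beta G_\beta=0$ with $q_\beta>q$. The Wronskian of $G$ and $G_\beta$ vanishes at $v=\pm1$. Sturm's argument therefore puts a zero of $G_\beta$ in each nodal interval of $G$, which is a contradiction.

*The case $k=1$, for any $g$.* Let $w_*$ be the zero of $\tilde\phi$ in $I_1$. By (13), $\delta>0$ on $I_0$. So Lemma 1a) gives $w_m>\tilde w_m$ for all $m$. Hence

$$\omega:=\frac{\tilde\phi'}{\tilde\phi}-\frac{\phi'}\phi=\frac1{u-w_*}-\sigma(u),\qquad\sigma(u)=\sum_m\int_{\tilde w_m}^{w_m}\frac{d\xi}{(u-\xi)^2},$$

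with derivatives now taken in $u$. The function $\sigma$ decreases on $[a_1,\infty)$.

By (9), $\tilde h_i-h_i=\gamma_i\omega(a_i)$. These numbers sum to zero. By (13), they are positive for $i\ge3$. With $\bar a=(a_1+a_2)/2$ and $b=a_2-a_1$,

$$\Delta=\sum_i(a_i-\bar a)\gamma_i\omega(a_i)\ \ge\ \frac{gb}2\big[\omega(a_2)-\omega(a_1)\big]\ >\ \frac{gb}2\Big[\frac1{a_2-w_*}+\frac1{w_*-a_1}\Big]\ \ge\ 2g.\quad∎$$

### 4.3 Proof of Theorem 3

A physical state has $l_1\le\sum_{i\ge2}l_i$. Indeed, every irreducible $SO(d)$ component of the degree-$l_1$ harmonics contains a weight $\pm l_1$ for rotations in a fixed plane, and the other factors must be able to cancel it.

It follows that $J\geq l_1$, and that the state's chain dominates

$$(l_1,\,2\kappa,\,l_1,\,0,\dots,0),\qquad\kappa=J-l_1.$$

By Theorem 2, it is enough to bound this state. Starting from the ground state, apply Lemma 4 a total of $l_1$ times. Then apply Lemma 5 with $g=l_1+d/2$, if $\kappa>0$. This gives

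$$\mathcal E-\mathcal E_0>l_1(l_1+d-1)+\kappa(\kappa+2l_1+d-1)=J(J+d-1),$$

which is (11). For $d=1$, the gap follows from the dichotomy in Sec 3.4 and Lemmas 4 and 5. For coincident springs, the gap bound follows from continuity of the eigenvalues.

To see that the bound is sharp, take $a_1=a_2=0$ and $a_3=\dots=a_n=\lambda\to\infty$. For $n=2$, just take the free problem.

Trial functions supported near $x_1+x_2=1$ show that $\mathsf E_0=o(\lambda)$. So the normalized ground state density $\Psi_0^2$ concentrates on that subsphere $\mathbb S^{2d-1}$. It is $O(2d)$-invariant, so it converges weakly to the uniform measure there.

Let $Z(\iota_1,\iota_2)$ be a real rotation-invariant polynomial, harmonic and homogeneous of degree $J$ in each argument. For $d=1$, take $J=1$. The trial function $Z\Psi_0$ lies in the sector $l=(J,J,0,\dots,0)$. It bounds the lowest excitation energy of that sector by

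$$\frac{\hbar^2}2\,\frac{\int|\nabla Z|^2\Psi_0^2}{\int Z^2\Psi_0^2}\ \longrightarrow\ \frac{\hbar^2}2\cdot2J(2J+2d-2)=2\hbar^2J(J+d-1).$$

The lowest level of a sector is continuous in the $a_i$. So distinct springs also come arbitrarily close to the bound. ∎

## 5 Conclusion

### 5.1 Results summary

The general harmonic oscillator problem of pure shape has been reduced, for all $N$, to the real zeros of a single entire function. Its levels respect the dominance order at every coupling. For $d\geq2$, no choice of springs or particle number brings an excitation energy below that of free three-body motion. For triangleland, the crossing problem is solved completely. From four particles onward, the first excited state changes its character as the springs stiffen.

### 5.2 Further extensions

Dominance is sufficient for two levels never to cross. Corollary 1a) shows that it is not necessary, and I have no full criterion for $N\ge4$.

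For $d=1$ I have proved only the first case of (11). Identifying mirror images is needed there, since tunnelling otherwise makes the gap arbitrarily small.

For $d\ge3$, quantizing with the Laplacian of the singular shape space gives a different operator, which I have not treated.

### 5.3 Applications to closed-universe questions

Anderson [1] asks whether a universe of fixed energy has one state or several. Theorem 3 shows that no second state lies within $2d\hbar^2$ of the ground state. Corollary 1 lists all the pairs of triangleland levels that can be accidentally degenerate.

He also asks, following Barbour, whether the wavefunction favours the equilateral configuration. By Note 2), the ground state never does when the springs are distinct: its density is largest at a collinear shape.

## Appendix A: Zeros of the modes

Put $u=\zeta^2$ and $\alpha=\frac12-|\gamma|$. Then (4) becomes

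$$\phi_{\zeta\zeta}+\big[-2\alpha/\zeta+O(\zeta^{-3})\big]\phi_\zeta=\big[4+O(\zeta^{-2})\big]\phi.$$

The standard theorem on irregular singular points of rank one [19, Ch. 7, §2] gives two solutions $\zeta^\alpha e^{\pm2\zeta}[1+O(1/\zeta)]$, uniformly for $0\le\arg\zeta\le\pi$.

On $I_0$, each real solution is therefore a multiple of $r^\alpha[\cos(2r-\theta)+O(1/r)]$, where $r=\sqrt{-u}$. Independent solutions have different $\theta$ modulo $\pi$. Their large zeros thus stay a positive distance apart in $r$, as used in Lemma 2.

A mode is even in $\zeta$. Comparing the dominant terms on $\arg\zeta=0$ and $\arg\zeta=\pi$ fixes the ratio of its two coefficients, and gives

$$\phi=C\zeta^\alpha\Big[\cosh\big(2\zeta+\tfrac{i\pi\alpha}2\big)+O\big(e^{2|\operatorname{Re}\zeta|}/|\zeta|\big)\Big],\qquad C\ne0.\tag{15}$$

So $\phi$ has order $\frac12$, and Hadamard's theorem gives the product used in Theorem 1. Its zeros are simple, because they are ordinary points of (4). Evaluating (4) at a zero gives (7).

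The function ${}_0F_1(;|\gamma|;u)$ solves the $n=1$ case of (4), so it also has the form (15). Its zeros are those of the Bessel function $J_{|\gamma|-1}(2r)$. They are real, and the $M$th lies at $2r=\pi(M+\frac{|\gamma|}2-\frac34)+o(1)$ [20, Ch. XV].

On the circles $2|\zeta|=\pi(M+\frac{|\gamma|}2-\frac14)$, the cosh term in (15) dominates the error. By Rouché's theorem, $\phi$ has exactly $M$ zeros inside the corresponding circle in the $u$-plane, for all large $M$.

Each large annulus between these circles thus contains exactly one zero. This zero is real by conjugation symmetry. By (15) it is negative, and lies at $2r=\pi(M+\frac{|\gamma|}2-\frac34)+o(1)$.

Only finitely many zeros can therefore be non-real. If there were any, one with greatest imaginary part would make the imaginary part of the left side of (7) negative. So there are none. Similarly, the largest zero cannot exceed $a_n$, since every term of (7) would then be positive.

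Removing the $|k|$ zeros in $(a_1,a_n)$ from the count gives $M=m+|k|$, which is (6).

## Appendix B: The comparison function for Lemma 5

Let $g\ge1$, and suppose that $\Delta\le k(k+2g-1)$. Put

$$\Lambda=k(k+2g-1)+g(g-1)=(k+g)(k+g-1).$$

**Replacing $U$ by a linear function.** If $g>1$, then $V'$ increases from $-\infty$ to $\infty$. Let $v_1$ be its zero, and set $m=-U'(v_1)$. If $g=1$, set $m=0$. Define

$$V_1'=-m+\frac{2(g-1)v}{1-v^2}.$$

For $g>1$, both $V_1'$ and $V'-V_1'=U'(v)-U'(v_1)$ have the sign of $v-v_1$. For $g=1$, $V_1'$ vanishes. In either case $V'^2\ge V_1'^2$ and $V''>V_1''$.

Let $\tau=(g-1)m/\Lambda$. Since $\Lambda\geq(g-1)^2$, we have $m^2\ge\Lambda\tau^2$. Inserting these bounds and $\Pi\le1$ in (14) gives

$$q<\frac{\Lambda}{1-v^2}\Big[1+\tau v-\frac{\tau^2}4(1-v^2)\Big]-\frac{g^2-1}{(1-v^2)^2}.$$

**Absorbing the linear function.** Choose $\beta\in(-1,1)$ with $\tau=2\beta/(1-\beta^2)$. Direct expansion gives

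$$\frac{1-\beta^2}{(1-\beta v)^2}-\Big[1+\tau v-\frac{\tau^2}4(1-v^2)\Big]=\frac{\beta^2(v-\beta)^2(2-\beta^2-\beta^2v^2)}{(1-\beta^2)^2(1-\beta v)^2}\ge0.$$

Hence $q<q_\beta$, where

$$q_\beta=\frac{\Lambda(1-\beta^2)}{(1-\beta v)^2(1-v^2)}-\frac{g^2-1}{(1-v^2)^2}.$$

For $\beta=0$, the equation $G''+q_\beta G=0$ is the normal form of Gegenbauer's equation. It is solved by

$$G_0=(1-v^2)^{(g+1)/2}\,C_{k-1}^{(g+1/2)}(v).$$

A Möbius change of variable preserves the normal form. For general $\beta$, the equation is therefore solved by

$$G_\beta(v)=(1-\beta v)\,G_0\Big(\frac{v-\beta}{1-\beta v}\Big).$$

This has exactly $k-1$ zeros in $(-1,1)$. It equals $(1-v^2)^{(g+1)/2}$ times a function smooth on $[-1,1]$, as required.

## References

[1] E. Anderson, *Triangleland. II. Quantum mechanics of pure shape*, arXiv:0809.3523.

[2] E. Anderson and S. Kneller, *Relational quadrilateralland. II. The quantum theory*, arXiv:1303.5645.

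[3] E. Anderson, *The problem of time and quantum cosmology in the relational particle mechanics arena*, arXiv:1111.1472.

[4] J. B. Barbour, Class. Quantum Grav. **20** (2003) 1543.

[5] D. G. Kendall, Bull. London Math. Soc. **16** (1984) 81.

[6] O. Babelon and M. Talon, Nucl. Phys. B **379** (1992) 321, hep-th/9201035.

[7] J. Harnad and P. Winternitz, hep-th/9312035.

[8] D. Gurarie, J. Math. Phys. **36** (1995) 5355.

[9] M. Bellon and M. Talon, hep-th/0407005, hep-th/0507207 and hep-th/0509226.

[10] H. R. Dullin and H. Hanßmann, *The degenerate C. Neumann system I*, arXiv:1205.1834.

[11] B. Schmidt and B. Friedrich, *Supersymmetry and eigensurface topology of the spherical quantum pendulum*, arXiv:1409.2225.

[12] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge, 1927), Ch. XXIII.

[13] H. Volkmer, *Multiparameter Eigenvalue Problems and Expansion Theorems*, Lecture Notes in Mathematics 1356 (Springer, 1988).

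[14] B. Baumgartner, H. Grosse and A. Martin, Phys. Lett. B **146** (1984) 363.

[15] B. Andrews and J. Clutterbuck, J. Amer. Math. Soc. **24** (2011) 899.

[16] G. Cho, *Log-concavity and fundamental gaps on complex projective domains*, arXiv:2610.35431.

[17] S. Lin, H. Wang and G. Xu, *Eigenvalues on spheres*, arXiv:2607.11544.

[18] B. Simon, Ann. Inst. H. Poincaré A **38** (1983) 295.

[19] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

[20] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge, 1944).
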